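\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\mathbb{E}_\theta}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Optimal concentration of marginal moments for log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $X\in\Rn$ be a log-concave random vector in $L^1$-isotropic position. We show that $\theta\mapsto\E|X\cdot\theta|$ deviates from its mean by more than $t$ on a part of the sphere of measure at most $C\exp(-c\min\{n^3t^2,n\sqrt t\})$. In particular its variance is at most $C/n^3$. Both regimes of the tail are optimal. The bound extends to all positive marginal moments, and to all measures with a Poincar\'e inequality. We also show that the volume of a random central hyperplane section of an isotropic convex body has relative variance $O(n^{-3})$.

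\section{Introduction}

This note determines how tightly the first marginal moment of a log-concave measure is concentrated as a function of the direction. For a centered random vector $X\in\Rn$ with law $\mu$, put
$$F_\mu(\theta)\ =\ \E(X\cdot\theta)_+\ =\ \tfrac12\,\E|X\cdot\theta|,\qquad\theta\in\Sn .$$
We write $\sigma$ for the uniform probability measure on $\Sn$, $\Et$ for the mean with respect to $\sigma$, and $\|\cdot\|_p$ for the norm of $L^p(\sigma)$. When $\mu$ is isotropic and log-concave, L\'evy's inequality gives $\|F_\mu-\Et F_\mu\|_p\le C\sqrt{p/n}$. In their work on the hyperplane conjecture, Eldan and Klartag \cite{EK} suggested that under a suitable normalization the variance is as small as $C/n^2$.

Buchweitz \cite{B} confirmed this in the following normalization. For $q>0$, call $\mu$ \emph{$L^q$-isotropic} if it is centered, $\E|X|^2=n$, and the matrix
$$\Cov_q(\mu)\ =\ \E\big[\,|X|^{q-2}\,X\otimes X\big]$$
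is scalar. Every log-concave density has an $L^1$-isotropic affine position. (The dilation is fixed differently in \cite{B}; for $q=1$ and log-concave $\mu$ this changes $X$ by a bounded factor. See \cite[Section 4]{B} for both facts.) In this position, \cite[Theorem 5]{B} states that
\begin{equation}\label{old}
\|F_\mu-\Et F_\mu\|_p\ \le\ Cp/n,\qquad p\ge1 .
\end{equation}
The same paper obtains a variance of order $n^{-3}$ under extra moment assumptions, which it verifies for the discrete cube, and leaves open whether a tail bound stronger than \eqref{old} goes with it.

Later work has compared typical marginals with the Gaussian law. Bobkov, Chistyakov and G\"otze \cite{BCG2} obtained the rate $(\log n)/n$ under a Poincar\'e inequality; see also Klartag \cite{K}. Hu \cite{H} used Letwin's variance bound for quadratic forms \cite{Le} to obtain the optimal averaged rate $1/n$ in the Wasserstein distance. Such a comparison cannot go below $1/n$, because $\Et F_\mu$ itself may be that far from the Gaussian value. Our main result goes below this scale for all log-concave measures.

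\begin{thm}\label{main}
Let $\mu$ be an $L^1$-isotropic log-concave probability measure on $\Rn$. Then for all $p\ge1$,
$$\|F_\mu-\Et F_\mu\|_p\ \le\ C\delta_p,\qquad\text{where}\quad \delta_p\ =\ \frac{\sqrt p}{n^{3/2}}+\frac{p^2}{n^2}.$$
In particular $\Var(F_\mu)\le C/n^3$, and for all $t>0$,
$$\sigma\big(|F_\mu-\Et F_\mu|\ge t\big)\ \le\ C\exp\big(-c\min\{n^3t^2,\ n\sqrt t\}\big).$$
Here $c,C>0$ are universal constants.
\end{thm}

Since $c\le F_\mu\le 1$, only $p\le n$ is of interest. For $n^{1/3}\le p\le n$ the new bound is the square of \eqref{old}, and the fourth power of L\'evy's. It cannot be improved for any $p$.

\begin{thm}\label{sharp}
Let $\nu$ be the product of $n\ge C$ two-sided exponential laws of variance one. Then $\nu$ is $L^1$-isotropic, and for $2\le p\le n$ and $0<t\le c$,
$$\|F_\nu-\Et F_\nu\|_p\ge c\,\delta_p,\qquad
\sigma\big(|F_\nu-\Et F_\nu|\ge t\big)\ge c\,e^{-C\min\{n^3t^2,\,n\sqrt t\}} .$$
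\end{thm}

The variance can be identified more precisely. Let $\kappa_k$ be the $k$-th cumulant tensor of $\mu$, and let $|\cdot|$ denote the Hilbert--Schmidt norm.

\begin{thm}\label{variance}
In the setting of Theorem \ref{main},
$$\Var(F_\mu)\ =\ \frac{|\kappa_4|^2}{48\pi n^4}\ +\ O(n^{-4}),$$
with a universal implied constant.
\end{thm}

The estimate $|\kappa_4|^2\le Cn$ for isotropic log-concave measures already follows from \cite{Le}, and Shao \cite[Section 14]{S} gives an explicit constant in the even case. We do not determine the best constant.

Theorem \ref{main} is a special case of a statement about all marginal moments $F_{\mu,q}(\theta)=\E|X\cdot\theta|^q$. We say that $\mu$ satisfies a \emph{Poincar\'e inequality with constant $K$} if $\Var f(X)\le K\,\E|\nabla f(X)|^2$ for all locally Lipschitz $f$.

\begin{thm}\label{general}
Let $q>0$ and let $\mu$ satisfy a Poincar\'e inequality with constant $K$. Then for all $p\ge1$,
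$$\|F_{\mu,q}-\Et F_{\mu,q}\|_p\ \le\
\begin{cases}C\,\delta_p&\text{if $\mu$ is $L^q$-isotropic,}\\[2pt]
C\,(p/n^{3/2}+p^2/n^2)&\text{if $\mu$ is isotropic,}\end{cases}$$
where $C$ depends only on $K$ and $q$. For log-concave $\mu$ the Poincar\'e assumption may be omitted, and $C$ depends only on $q$.
\end{thm}

The last sentence, and hence Theorem \ref{main}, relies on the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, for which we refer to the preprints of Bizeul, Klartag and Lehec \cite{BKL} and of Balasubramanian and Kasiviswanathan \cite{BK}. It is used only to supply the constant $K$.

The method also applies to hyperplane sections.

\begin{thm}\label{sections}
Let $\mu$ be an isotropic log-concave probability measure on $\Rn$, and let $I_\mu(\theta)$ be the integral of its density over $\theta^\perp$. Then for all $p\ge1$,
$$\|I_\mu-\Et I_\mu\|_p\ \le\ C\,(p/n^{3/2}+p^2/n^2),$$
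where $C$ is a universal constant.
\end{thm}

Recall that $c\le I_\mu\le C$ \cite{BGVV}. The volumes of the central hyperplane sections of an isotropic convex body therefore have relative fluctuations $O(n^{-3/2})$. This is the scale found for $\ell_p^n$-balls by Adamczak, Pivovarov and Simanjuntak \cite{APS}.

The proof of \eqref{old} uses two derivatives of $F_\mu$, through the second-order concentration inequality of \cite{BCG0}. We need four, and $F_\mu$ is in general not that smooth. So, as in \cite{BCG1,BCG2}, we work with the characteristic function, one frequency at a time. We extend it off the sphere with a weight that would make it constant if $\mu$ were Gaussian. The dominant term of the fourth derivative is then $\kappa_4$, and an inequality of Adamczak and Wolff \cite{AW}, based on Lata{\l}a's estimates for Gaussian chaoses \cite{La}, turns the norms of $\kappa_4$ into the two terms of $\delta_p$.

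Section 2 contains the concentration inequality on the sphere, and Section 3 the consequences of a Poincar\'e inequality. Section 4 estimates the Fourier transform and proves the first part of Theorem \ref{general}. Log-concave measures are treated in Section 5, and Theorem \ref{sharp} in Section 6. Theorem \ref{variance} is proved in the Appendix.

\section{Conditions for tight concentration}

We write $S\odot T$ for the symmetrization of $S\otimes T$. For a tensor-valued function $V$, $\|V\|_p$ is the norm of $|V|$. Derivatives are Euclidean. Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$, and put
$$\cR f(\theta)\ =\ \tfrac12\big(f(\theta)+f(-\theta)\big)-\Pi_0f-\Pi_2f(\theta).$$

Let $T$ be a tensor of order $d$ and $J=\{J_1,\dots,J_k\}$ a partition of $\{1,\dots,d\}$. Define $\|T\|_J=\sup\langle T,u_1\otimes\dots\otimes u_k\rangle$, where $u_l$ occupies the indices in $J_l$ and $|u_l|\le1$. Refining $J$ does not increase this norm. Set
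$$N_p(T)=\sum_Jp^{\#J/2}\,\|T\|_J,\qquad\text{so that}\quad \sqrt p\,|T|\le N_p(T)\le C_d\,p^{d/2}|T| .$$
For complex $T$ we add the values at the real and imaginary parts.

The logarithmic Sobolev inequality on the sphere implies that $\|f-\Et f\|_p\le C\sqrt{p/n}\,\|\nabla f\|_p$ for $p\ge2$. Hence \cite[Theorem 1.2]{AW} applies, and says that for $f\in C^4(\Rn)$ and $p\ge2$,
\begin{equation}\label{aw}
\|f-\Et f\|_p\ \le\ Cn^{-2}\big\|N_p(\nabla^4f)\big\|_p+C\sum_{d=1}^3n^{-d/2}N_p(\Et\nabla^df).
\end{equation}
We use two further standard facts. Concentration for $|V|$, together with the spherical Poincar\'e inequality for each entry of $V$, gives
\begin{equation}\label{vector}
\|V\|_p\ \le\ |\Et V|+Cn^{-1/2}\|\nabla V\|_2+C\sqrt{p/n}\ \mathrm{Lip}(V|_{\Sn}).
\end{equation}
If $h(\theta)=A\theta\cdot\theta$ with $A$ symmetric and traceless, then
\begin{equation}\label{quad}
\|h\|_2^2=\frac{2|A|^2}{n(n+2)},\qquad \|h\|_p\le Cp\,\|h\|_2 .
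\end{equation}

\begin{lemma}\label{sphere}
Let $n\geq3$, let $f$ be $C^4$-smooth near $\Sn$, and let $2\le p\le n$. Then
$$\|\cR f\|_p\ \le\ Cn^{-2}\big\|N_p(\nabla^4f)\big\|_p .$$
\end{lemma}

\begin{proof}
We may assume that $f$ is real, even and defined on $\Rn$. Put $g(x)=f(x)-\frac12(\Et\nabla^2f)x\cdot x$. Then $\cR g=\cR f$, $\nabla^4g=\nabla^4f$, and $\Et\nabla^dg=0$ for $d=1,2,3$. By \eqref{aw}, $g-\Et g$ obeys the required bound. It remains to estimate $h=\Pi_2g=A\theta\cdot\theta$.

Let $D=x\cdot\nabla$. Differentiating the divergence theorem in the radius gives $\Et\partial_iu=\Et[\theta_i(n-1+D)u]$ for smooth $u$. Using this twice, with $D\partial_j=\partial_j(D-1)$,
$$\Et\partial_i\partial_jg\ =\ \Et\big[\theta_i\theta_j(n+D)(n-2+D)g\big]-\delta_{ij}\,\Et(n-2+D)g .$$
The left side vanishes. Pairing with the traceless matrix $A$ yields
$$n(n-2)\|h\|_2^2=-\Et\big[h\,\big((2n-2)Dg+D^2g\big)\big].$$
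Hence $\|h\|_2\le Cn^{-1}\|\nabla g\|_2+Cn^{-2}\|\nabla^2g\|_2$. The Poincar\'e inequality gives $\|\nabla^dg\|_2\le Cn^{-1/2}\|\nabla^{d+1}g\|_2$ for $d=1,2,3$, so $\|h\|_2\le Cn^{-5/2}\|\nabla^4f\|_2$. By \eqref{quad} and $p\le n$,
$$\|h\|_p\ \le\ Cn^{-2}\sqrt p\,\|\nabla^4f\|_2\ \le\ Cn^{-2}\big\|N_p(\nabla^4f)\big\|_p. \qedhere$$
\end{proof}

\section{Cumulants and the $L^q$-isotropic position}

In Sections 3 and 4, $\mu$ is centered, $\E|X|^2=n$, and $\mu$ satisfies a Poincar\'e inequality with constant $K$. Constants may depend on $K$, on $q$ and on the order of a tensor. We assume that $n$ is large, since otherwise the upper bounds in our theorems are trivial. Write
$$\Sigma=\E\,X\otimes X,\qquad\Delta=\Sigma-\Id,\qquad r=|X|/\sqrt n .$$
Then $\Sigma\le K\,\Id$ and $\Tr\Delta=0$. It is classical (see \cite[Chapter 3]{Led}) that every 1-Lipschitz $f$ satisfies
\begin{equation}\label{expc}
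\E\,e^{\lambda(f(X)-\E f(X))}\ \le\ e^{C\lambda^2},\qquad|\lambda|\le c .
\end{equation}
In particular $r$ has bounded moments of every fixed order, $F_{\mu,q}\le C$, and
\begin{equation}\label{shell}
\P\big(r\notin[1/2,2]\big)\ \le\ Ce^{-c\sqrt n}.
\end{equation}

The Appell polynomials of $\mu$ are the symmetric tensors $P_k(x)$ defined by
\begin{equation}\label{gen}
\frac{e^{z\cdot x}}{\E e^{z\cdot X}}\ =\ \sum_{k\ge0}\frac{\langle P_k(x),z^{\otimes k}\rangle}{k!}.
\end{equation}
Thus $P_0=1$, $P_1=x$ and $P_2=x\otimes x-\Sigma$. They also play a central role in \cite{BK}. The next lemma is the usual iteration of the Poincar\'e inequality.

\begin{lemma}\label{appell}
For $k\ge1$ and $g\in L^2(\mu)$,
\begin{equation}\label{dual}
\big|\E[g(X)P_k(X)]\big|\ \le\ C\sqrt{\Var g(X)} .
\end{equation}
Moreover $|\kappa_{k+1}(u,\cdot)|\le C|u|$ for $u\in\Rn$, and $|\kappa_{k+1}|\le C\sqrt n$. For every vector $v$ and $p\ge2$,
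\begin{equation}\label{cum}
N_p(\kappa_4)\le C(\sqrt{pn}+p^2),\qquad N_p(\kappa_3\odot v)\le C(p\sqrt n+p^2)|v| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gen}, $\E P_k(X)=0$ and $\partial_i\langle P_k,T\rangle=k\langle P_{k-1},T(e_i,\cdot)\rangle$ for symmetric $T$. Induction gives $\E\langle P_k(X),T\rangle^2\le K^k(k!)^2|T|^2$, and \eqref{dual} follows by duality. Differentiating \eqref{gen} in $z$ gives
\begin{equation}\label{rec}
x_iP_k\ =\ P_{k+1}(e_i,\cdot)+\sum_{j=1}^k\binom kj\,\kappa_{j+1}(e_i,\cdot)\odot P_{k-j}.
\end{equation}
Taking expectations, $\kappa_{k+1}(u,\cdot)=\E[(u\cdot X)P_k(X)]$. So \eqref{dual} bounds $|\kappa_{k+1}(u,\cdot)|$, and summing over a basis bounds $|\kappa_{k+1}|$.

For symmetric matrices $A,B$ we have
\begin{equation}\label{twotwo}
\langle\kappa_4,A\otimes B\rangle=\Cov(AX\cdot X,\,BX\cdot X)-2\Tr(A\Sigma B\Sigma)\ \le\ C|A||B| .
\end{equation}
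Consequently $\|\kappa_3\|_J,\|\kappa_4\|_J\le C$ whenever $\#J\ge2$, which gives the bound on $N_p(\kappa_4)$. Now consider $\kappa_3\otimes v$. If the indices $1,2,3$ lie in one block of $J$, then $\#J\le2$ and $\|\kappa_3\otimes v\|_J\le C\sqrt n|v|$. Otherwise $\|\kappa_3\otimes v\|_J\le C|v|$. Symmetrization does not increase $N_p$.
\end{proof}

The $L^q$-isotropic position is very close to the isotropic one, and it removes the second harmonic of $F_{\mu,q}$.

\begin{lemma}\label{position}
If $\mu$ is $L^q$-isotropic, then $|\Delta|\le C/\sqrt n$ and $\Pi_2F_{\mu,q}=0$. If $\mu$ is isotropic, then $\|\Pi_2F_{\mu,q}\|_p\le Cp/n^{3/2}$ for $p\geq2$.
\end{lemma}

\begin{proof}
Let $M=\E[r^{q-2}X\otimes X]$, a multiple of $\Cov_q(\mu)$, and let $M^0$ be its traceless part. Let $\bar r$ be $r$ truncated to $[1/2,2]$ and put $w=\bar r^{\,q-2}$. Then $c\le w\le C$, and $w$ is a $C/\sqrt n$-Lipschitz function of $X$. By \eqref{shell} and the Cauchy--Schwarz inequality, replacing $r^{q-2}$ by $w$ changes $M$ by at most $Cne^{-c\sqrt n}$. Since $\E[wX\otimes X]=(\E w)\Sigma+\E[wP_2]$, inequality \eqref{dual} gives
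$$|M^0-(\E w)\Delta|\ \le\ C/\sqrt n .$$
By the Funk--Hecke formula, $\Pi_2|x\cdot\theta|^q=\lambda|x|^{q-2}\big((x\cdot\theta)^2-|x|^2/n\big)$, where
$$\lambda=\frac{\Et[\,|\theta_1|^q(\theta_1^2-1/n)]}{\Et(\theta_1^2-1/n)^2}=\frac{qn(n+2)}{2(n+q)}\,\Et|\theta_1|^q\ \le\ Cn^{1-q/2}.$$
Hence $\Pi_2F_{\mu,q}=a\,M^0\theta\cdot\theta$ with $0<a\le C$. In the first case of the lemma $M^0=0$. In the second $\Delta=0$, and we apply \eqref{quad}.
\end{proof}

\section{The Fourier transform}

In this section we assume in addition that $|\Delta|\le C/\sqrt n$, and we fix $2\le p\le n$. By \eqref{expc} there is $c_0>0$ such that
$$\phi_s(\theta)\ =\ \E\,e^{is\,\theta\cdot X}$$
is defined, and $\E|e^{isx\cdot X}|^4\le C$, whenever $|\mathrm{Im}\,s|\le c_0$ and $|x|\le2$. For real $s$, the even part of $\phi_s$ is $\mathrm{Re}\,\phi_s$.

\begin{prop}\label{fourier}
For complex $s$ with $|s|\le c_0$ we have $\|\cR\phi_s\|_p\le C\delta_p$. For real $s\ge0$,
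$$\|\cR\phi_s\|_p\ \le\ C\delta_p\big((1+s)^{-2}+p/n\big).$$
\end{prop}

The proof occupies three lemmas, of which the first two handle high frequencies. Let $j_n(t)=\Et e^{it\theta_1}$. We use the identity $j_n'(t)=-t\,j_{n+2}(t)/n$ and the estimate \cite[Section 3]{BCG1}
\begin{equation}\label{bessel}
|j_n(t)|\ \le\ C\big(e^{-ct^2/n}+e^{-cn}\big),\qquad t\in\R .
\end{equation}
The device of writing moments of $\phi_s$ through sums of independent copies is also taken from \cite{BCG1}.

\begin{lemma}\label{decay}
For $s\ge0$, $\ \|\phi_s\|_p\le C\big(e^{-cs^2}+e^{-c\sqrt{n/p}}\big)$.
\end{lemma}

\begin{proof}
Let $m=\lceil p/2\rceil$ and $Z=\sum_{l=1}^m(X_l-X_l')$, where the $X_l,X_l'$ are independent copies of $X$. Then $\|\phi_s\|_{2m}^{2m}=\E\,j_n(s|Z|)$.

Reveal the $2m$ copies one at a time. Given the past, each martingale increment of $|Z|$ is a centered 1-Lipschitz function of one copy. Hence $\Var|Z|\le2mK$, and $\E|Z|\ge\sqrt{mn}$ because $\E|Z|^2=2mn$. Applying \eqref{expc} to each increment, with a small constant $\lambda>0$, and using $m\le n$,
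$$\P\big(|Z|\le\sqrt{mn}/2\big)\ \le\ e^{Cm\lambda^2-\lambda\sqrt{mn}/2}\ \le\ e^{-c\sqrt{mn}} .$$
By \eqref{bessel}, $\|\phi_s\|_{2m}^{2m}\le C(e^{-cms^2}+e^{-c\sqrt{mn}})$. Take the $2m$-th root.
\end{proof}

\begin{lemma}\label{second}
For $s\ge0$, $\ \|\Pi_2\phi_s\|_p\le Cp\,n^{-3/2}\big(e^{-cs^2}+e^{-c\sqrt n}\big)$.
\end{lemma}

\begin{proof}
By \eqref{quad} we may take $p=2$. For $s>n$ the claim follows from Lemma \ref{decay}, so let $s\le n$. The Funk--Hecke formula gives
$$\Pi_2e^{is\theta\cdot x}=-\tfrac{s^2}2\,g(x)\big((x\cdot\theta)^2-|x|^2/n\big),\qquad g(x)=j_{n+4}(s|x|).$$
So $\Pi_2\phi_s=-\frac{s^2}2A\theta\cdot\theta$, where $A$ is the traceless part of $\E[gP_2]+(\E g)\Sigma$. We have $|\nabla g(x)|=s^2|x|\,|j_{n+6}(s|x|)|/(n+4)$. By \eqref{dual}, \eqref{shell} and \eqref{bessel},
$$|A|\le C\big(\E|\nabla g|^2\big)^{1/2}+|\Delta|\,\E|g|\le Cn^{-1/2}(1+s^2)\big(e^{-cs^2}+e^{-c\sqrt n}\big).$$
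Apply \eqref{quad}. As $s\le n$, the powers of $s$ are absorbed by decreasing $c$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{low}
Let $|\mathrm{Im}\,s|\le c_0$ and $b=1+|s|$. Then
$$\|\cR\phi_s\|_p\ \le\ Cb^8\,\delta_p\,\big(\|\phi_s\|_p+(p/n)^{1/6}\big).$$
\end{lemma}

\begin{proof}
Assume $s\ne0$, and put $\varepsilon=\sqrt{p/n}$ and $\omega=\|\phi_s\|_p+\varepsilon$. Extend $\phi_s$ off the sphere by
$$f(x)\ =\ e^{s^2(|x|^2-1)/2}\ \E\,e^{isx\cdot X}.$$
Define
$$V_k(\theta)=\E\big[e^{is\theta\cdot X}P_k(X)\big],\qquad W_k(\theta)=\sum_{l=0}^k\binom kl\,V_l(\theta)\odot(-is\theta)^{\otimes(k-l)} .$$
Thus $V_0=W_0=\phi_s$ and $W_1=V_1-is\theta\phi_s$. By \eqref{dual}, $|V_k|\le C$ and $|W_k|\le Cb^k$.

For $\theta\in\Sn$ and small $y\in\Rn$, set $z=isy$. Then \eqref{gen} gives
$$f(\theta+y)\ =\ \Big(e^{-z\cdot z/2}\,\E e^{z\cdot X}\Big)\cdot\Big(e^{-is\theta\cdot z}\sum_{k\ge0}\frac{\langle V_k(\theta),z^{\otimes k}\rangle}{k!}\Big).$$
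The $k$-th derivative of the second factor at $z=0$ is $W_k(\theta)$. Call that of the first factor $B_k$, so that
$$B_0=1,\quad B_1=0,\quad B_2=\Delta,\quad B_3=\kappa_3,\quad B_4=\kappa_4+3\Delta\odot\Delta .$$
On the sphere we therefore have
\begin{equation}\label{deriv}
\nabla^kf\ =\ (is)^k\sum_{j=0}^k\binom kj\,B_j\odot W_{k-j}.
\end{equation}

We first show that
\begin{equation}\label{Wk}
\|W_k\|_p\ \le\ Cb^k\omega,\qquad 0\le k\le5 .
\end{equation}
Let $k\ge1$; we estimate the three terms of \eqref{vector} for $V_k$. The mean is $\Et V_k=\E[g(X)P_k(X)]$ with $g(x)=\Et e^{is\theta\cdot x}$. Since the functions $\sqrt n\,\theta_i$ are orthonormal, $|\nabla g(x)|^2\le|s|^2n^{-1}\,\Et|e^{is\theta\cdot x}|^2$. So \eqref{dual} and the Poincar\'e inequality give
\begin{equation}\label{meanV}
|\Et V_k|\ \le\ Cb/\sqrt n .
\end{equation}
Next, $\partial_iV_k=is\,\E[e^{is\theta\cdot X}X_iP_k(X)]$. By \eqref{rec} and Lemma \ref{appell},
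$$|\nabla V_k|\ \le\ Cb\Big(1+\sqrt n\sum_{l<k}|V_l|\Big).$$
Finally, by \eqref{dual} and the choice of $c_0$,
$$|V_k(\theta)-V_k(\theta')|\le C\big(\E|e^{is\theta\cdot X}-e^{is\theta'\cdot X}|^2\big)^{1/2}\le Cb\,|\theta-\theta'| .$$
Thus $\|V_k\|_p\le Cb\,(\varepsilon+\sum_{l<k}\|V_l\|_2)$. By induction $\|V_k\|_p\le Cb^k\omega$, and \eqref{Wk} follows.

For $W_1$ we need a better bound. By \eqref{meanV} and $|\Et[\theta\phi_s]|\le n^{-1/2}\|\phi_s\|_2$, we have $|\Et W_1|\le Cb/\sqrt n$. By \eqref{deriv}, $W_1$ is the restriction to the sphere of $\nabla f/(is)$. The derivative of this extension on the sphere is $is(W_2+\phi_s\Delta)$, which has norm at most $Cb^3$. So \eqref{vector} yields
\begin{equation}\label{W1}
\|W_1\|_p\ \le\ Cb^3\varepsilon .
\end{equation}

We now apply Lemma \ref{sphere} to $f$. By \eqref{deriv},
$$\nabla^4f\ =\ s^4\big(W_4+6\Delta\odot W_2+4\kappa_3\odot W_1+\phi_sB_4\big).$$
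For the first two terms and for $\Delta\odot\Delta$ use $N_p(T)\le Cp^2|T|$, and for the others use \eqref{cum}. Together with \eqref{Wk} and \eqref{W1}, this gives
$$\big\|N_p(\nabla^4f)\big\|_p\ \le\ Cb^8\Big(p^2\omega+p^{3/2}+(\sqrt{pn}+p^2)\|\phi_s\|_p\Big).$$
To finish, note that $\sqrt{pn}+p^2=n^2\delta_p$ and
$$p^{3/2}=n^{-1/6}(\sqrt{pn})^{1/3}(p^2)^{2/3}\le n^{-1/6}\,n^2\delta_p. \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{fourier}]
The first assertion is contained in Lemma \ref{low}. Let $s\ge0$ and $b=1+s$. If $b\le(n/p)^{1/60}$, then Lemmas \ref{decay} and \ref{low} give
$$\|\cR\phi_s\|_p\le Cb^8\delta_p\big(e^{-cs^2}+(p/n)^{1/6}\big)\le C\delta_p\,b^{-2}.$$
If $b>(n/p)^{1/60}$, then Lemmas \ref{decay} and \ref{second} give
$$\|\cR\phi_s\|_p\le2\|\phi_s\|_p+\|\Pi_2\phi_s\|_p\le C\big(e^{-cs^2}+e^{-c\sqrt{n/p}}\big)\le C(p/n)^3,$$
and $(p/n)^3\le\delta_p\,p/n$.
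\end{proof}

\begin{proof}[Proof of Theorem \ref{general} under the Poincar\'e assumption]
As $F_{\mu,q}\le C$, we may assume $2\le p\le n$. In both positions $|\Delta|\le C/\sqrt n$, and Lemma \ref{position} takes care of $\Pi_2F_{\mu,q}$. Since $F_{\mu,q}$ is even, it suffices to prove $\|\cR F_{\mu,q}\|_p\le C\delta_p$.

The map $s\mapsto\cR\phi_s$ is holomorphic with values in $L^p(\sigma)$, and it is bounded by $C\delta_p$ on the disc $|s|\le c_0$. Its Taylor series is $\sum_ja_js^{2j}$, where $a_j=(-1)^j\cR F_{\mu,2j}/(2j)!$ and $a_0=0$. Cauchy's estimates give $\|a_j\|_p\le C\delta_p\,c_0^{-2j}$. This settles the case where $q$ is an even integer.

Otherwise $2m<q<2m+2$ for an integer $m\ge0$. By scaling, there is a constant $\gamma_q$ such that
$$|t|^q\ =\ \gamma_q\int_0^\infty\Big(\cos st-\sum_{j=0}^m\frac{(-1)^j(st)^{2j}}{(2j)!}\Big)\frac{ds}{s^{1+q}},$$
the integrand being of constant sign. Hence
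$$\cR F_{\mu,q}\ =\ \gamma_q\int_0^\infty\Big(\cR\phi_s-\sum_{j=0}^ma_js^{2j}\Big)\frac{ds}{s^{1+q}} .$$
For $s\le c_0/2$ the bracket has $L^p$-norm at most $C\delta_ps^{2m+2}$. For $s\ge c_0/2$ it has norm at most $C\delta_ps^{2m}$, by Proposition \ref{fourier}. Both bounds are integrable against $s^{-1-q}\,ds$ on their ranges.
\end{proof}

\section{Log-concave measures}

By \cite[Theorem 1.1]{BKL}, every log-concave probability measure satisfies a Poincar\'e inequality with constant $C\|\Sigma\|_{\mathrm{op}}$, where $\Sigma$ is its covariance matrix and $C$ is universal.

\begin{proof}[Proof of Theorem \ref{general} for log-concave $\mu$, and of Theorem \ref{main}]
We only have to bound $\|\Sigma\|_{\mathrm{op}}$ when $\mu$ is $L^q$-isotropic. The Carbery--Wright inequality \cite[Theorem 8]{CW} states that $\P(|Q(X)|\le t^2\,\E|Q(X)|)\le Ct$ for every nonzero polynomial $Q$ of degree at most two. Fix $u\in\Sn$ and apply it to $(x\cdot u)^2$ and to $|x|^2$. Together with Markov's inequality, it shows that with probability at least $1/2$,
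$$(X\cdot u)^2\ge c\,\Sigma u\cdot u\qquad\text{and}\qquad cn\le|X|^2\le Cn .$$
Since $\Cov_q(\mu)$ is scalar, it follows that
$$c_q\,n^{q/2-1}\,\Sigma u\cdot u\ \le\ \E\big[(X\cdot u)^2|X|^{q-2}\big]\ =\ \frac{\E|X|^q}n\ \le\ C_q\,n^{q/2-1},$$
where the last step is the equivalence of moments of norms \cite[Theorem 2.4.6]{BGVV}. So $\|\Sigma\|_{\mathrm{op}}\le C_q$, and Theorem \ref{general} is proved.

The case $q=1$ is the moment bound of Theorem \ref{main}. The tail bound follows from Markov's inequality with $p=c\min\{n^3t^2,n\sqrt t\}$, and it is trivial if this number is below $1$.
\end{proof}

For sections we need the Fourier transform to be integrable at infinity. We use the slicing theorem of Klartag and Lehec \cite{KL}: an isotropic log-concave density on $\Rn$ is bounded by $C^n$.

\begin{proof}[Proof of Theorem \ref{sections}]
Since $I_\mu\le C$, we may assume that $p=2m$ is an even integer and $p\le n/2$. Let $Z$ be as in Lemma \ref{decay}. The vector $Z/\sqrt p$ is isotropic and log-concave, so the density of $Z$ is at most $(C/\sqrt p)^n$. The characteristic function of $Z$ is non-negative, and equals $|\phi_s(\theta)|^p$ at the point $s\theta$. The surface area of $\Sn$ is at least $(c/\sqrt n)^n$. So Fourier inversion at the origin, in polar coordinates, gives
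$$\int_0^\infty s^{n-1}\|\phi_s\|_p^p\,ds\ \le\ S_0^n,\qquad S_0=C\sqrt{n/p}.$$
Put $S=eS_0$. As $(n-1)/(p-1)\ge2$, H\"older's inequality yields
\begin{equation}\label{tail}
\int_S^\infty\|\phi_s\|_p\,ds\le S_0^{n/p}\Big(\int_S^\infty s^{-\frac{n-1}{p-1}}ds\Big)^{\frac{p-1}p}\le Se^{-n/p}\le C\,\frac{p^2}{n^2}.
\end{equation}
In particular $I_\mu(\theta)=\pi^{-1}\int_0^\infty\mathrm{Re}\,\phi_s(\theta)\,ds$ for almost every $\theta$. By Proposition \ref{fourier} and Lemma \ref{second},
$$\|\mathrm{Re}\,\phi_s-\Et\phi_s\|_p\ \le\ C\Big(\frac p{n^{3/2}}+\frac{p^2}{n^2}\Big)\Big(\frac1{(1+s)^2}+\frac pn\Big).$$
Integrate this over $[0,S]$, and use \eqref{tail} on $[S,\infty)$.
\end{proof}

\section{The two-sided exponential measure}

\begin{proof}[Proof of Theorem \ref{sharp}]
The measure $\nu$ has the symmetries of the cube, so it is $L^1$-isotropic. Its coordinates may be written as $\sqrt{\xi_i}\,g_i$, with independent standard exponential $\xi_i$ and standard Gaussian $g_i$. Hence
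$$\sqrt{2\pi}\,F_\nu(\theta)=\E\sqrt{1+Y},\qquad Y=\sum_i\theta_i^2(\xi_i-1).$$
We have $\E Y=0$, $\E Y^2=\sum\theta_i^4$, $\E Y^3=2\sum\theta_i^6$, and $\E Y^4=6\sum\theta_i^8+3(\sum\theta_i^4)^2\le9\sum\theta_i^6$. For all $y\ge-1$, $\sqrt{1+y}=1+y/2-y^2/8+y^3/16+O(y^4)$. Therefore
\begin{equation}\label{laplace}
\sqrt{2\pi}\,F_\nu(\theta)\ =\ 1-\frac18\sum_i\theta_i^4+O\Big(\sum_i\theta_i^6\Big).
\end{equation}

Let $G$ be a standard Gaussian vector, and recall that $|G|$ and $G/|G|$ are independent. The $\ell_6$-norm of $G$ is 1-Lipschitz with mean at most $Cn^{1/6}$. So $\sum G_i^6$ has $L^p$-norm at most $C(n+p^3)$, and
$$\Big\|\sum_i\theta_i^6\Big\|_p\ \le\ C(n^{-2}+p^3/n^3)\ \le\ C(n^{-1/2}+p/n)\,\delta_p .$$
The polynomial $h(x)=\sum x_i^4-\frac3{n+2}|x|^4$ has mean zero on the sphere, and the diagonal entries of the constant tensor $\nabla^4h$ are at least $12$. The lower bound for Gaussian polynomials \cite[Theorem 1.3]{AW} gives
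$$(\E|h(G)|^p)^{1/p}\ \ge\ c\,N_p(\nabla^4h)\ \ge\ c(\sqrt{pn}+p^2).$$
For $p\le n$ we have $(\E|G|^{4p})^{1/p}\le Cn^2$, so $\|h\|_p\ge c\delta_p$. By \eqref{laplace}, the moment bound holds for $2\le p\le c'n$ and large $n$. It extends to $p\le n$ by the monotonicity of $L^p$-norms.

Let $U=F_\nu-\Et F_\nu$. By Theorem \ref{main} and the lower bound just proved, $\|U\|_{2p}\le C\|U\|_p$. The Paley--Zygmund inequality for $|U|^p$ then gives $\sigma(|U|\ge c\delta_p)\ge e^{-Cp}$. Given a small $t$, take the least $p\in[2,n]$ with $c\delta_p\ge t$. This $p$ is at most $2+C\min\{n^3t^2,n\sqrt t\}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{variance}]
By Section 5 and Lemma \ref{position}, the results of Sections 3 and 4 apply with universal constants, and $\Pi_2F_\mu=0$. Hence $\Var(F_\mu)=\|\Pi_4F_\mu\|_2^2+\|\Pi_{\ge5}F_\mu\|_2^2$.

We begin with the high degrees. Take $s>0$, and let $f$ be as in Lemma \ref{low}, with $p=2$. Subtract from $f$ a polynomial of degree four, chosen so that the derivatives of orders $0,\dots,4$ have mean zero on the sphere. Five applications of the spherical Poincar\'e inequality give $\|\Pi_{\ge5}f\|_2\le Cn^{-5/2}\|\nabla^5f\|_2$. Since $B_5=\kappa_5+10\Delta\odot\kappa_3$, we have $|B_j|\le C\sqrt n$ for $j\le5$. By \eqref{deriv}, \eqref{Wk} and Lemma \ref{decay},
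$$\|\Pi_{\ge5}\phi_s\|_2\ \le\ Cn^{-2}s^5(1+s)^5\big(e^{-cs^2}+n^{-1/2}\big).$$
Use this for $s\le n^{1/20}$, and $\|\phi_s\|_2\le Cn^{-2}$ for larger $s$. As $F_\mu=\pi^{-1}\int_0^\infty(1-\mathrm{Re}\,\phi_s)s^{-2}\,ds$, we obtain $\|\Pi_{\ge5}F_\mu\|_2\le Cn^{-2}$.

We turn to degree four. Write $T^0$ for the traceless part of a symmetric 4-tensor, that is, its projection orthogonal to all tensors $\Id\odot A$. If $h(x)=\langle T,x^{\otimes4}\rangle$ with $T=T^0$, then $\E h(G)^2=24|T|^2$. For a unit vector $e$, the conditional mean of $h(G)$ given $G\cdot e=t$ is $h(e)(t^4-6t^2+3)$. Hence $\E[(G\cdot e)_+h(G)]=-h(e)/\sqrt{2\pi}$. Passing to polar coordinates and maximizing over $T$,
$$\|\Pi_4F_\mu\|_2^2=\frac{\E|G|^8}{48\pi(\E|G|^5)^2}\,\Big|\Big(\E\frac{X^{\otimes4}}{|X|^3}\Big)^0\Big|^2=\frac{1+O(1/n)}{48\pi n^4}\,|Q|^2,$$
where $Q=(\E[r^{-3}X^{\otimes4}])^0$. As $|\kappa_4|^2\le Cn$, it remains to show that $|Q|^2=|\kappa_4|^2+O(1)$.

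Let $w=\bar r^{\,-3}$, with $\bar r$ as in Lemma \ref{position}. Replacing $r^{-3}$ by $w$ changes $Q$ by an exponentially small amount, and $\Var w\le C/n$. Also $w=1-\frac32(r^2-1)+O((r^2-1)^2)$, so $\E w=1+O(1/n)$. By \eqref{gen},
$$x^{\otimes4}=P_4+6\Sigma\odot P_2+4\kappa_3\odot x+\kappa_4+3\Sigma\odot\Sigma .$$
In the traceless part, $\Sigma$ may be replaced by $\Delta$. So \eqref{dual} gives
$$Q=\kappa_4^0+4(\kappa_3\odot v)^0+O(n^{-1/2}),\qquad v=\E[wX],\quad|v|\le C/\sqrt n ,$$
with the error measured in the Hilbert--Schmidt norm.

For symmetric $A$ we have $|\Id\odot A|^2\ge n|A|^2/6$, while $\langle\kappa_4,\Id\odot A\rangle\le C\sqrt n|A|$ by \eqref{twotwo}. Thus $|\kappa_4-\kappa_4^0|\le C$, and by orthogonality $|\kappa_4^0|^2=|\kappa_4|^2+O(1)$. Finally, Lemma \ref{appell} gives $|\kappa_3\odot v|\le C$ and
$$|\langle\kappa_4^0,\kappa_3\odot v\rangle|\ \le\ |\kappa_4(v,\cdot)|\,|\kappa_3|+C\ \le\ C .$$
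Expanding $|Q|^2$ completes the proof.
\end{proof}

\end{document}
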